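\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Gcl}{\Gamma_{\mathrm{cl}}}
\newcommand{\jcal}{\mathcal{J}}
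\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Schr\"odinger Trace Formulas]{Schr\"odinger Trace Formulas for Arbitrary Subquadratic Perturbations of Harmonic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=H_0+P$, where $H_0$ is a harmonic oscillator on $\R^d$ with arbitrary frequencies and $P$ is a self-adjoint isotropic pseudodifferential operator of order $0<m<2$. We determine the singularity of $\Tr e^{-itH}$ at every period, with no non-degeneracy assumption on $P$. For equal frequencies we prove a trace formula at energy $\lambda$ which is uniform in the number $k$ of repetitions for $|k|\le c\lambda^{1-m/2}$, and we show that this range is optimal up to the constant. As a consequence, for every $P$ the normalized remainder in the Weyl law is comparable to the discrepancy modulo $1$ of an action function on $\CP^{d-1}$, up to an error of optimal order. For $m=1$ and a Morse averaged symbol the remainder is $O(\lambda^{d-3/2})$, and this is attained.
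\end{abstract}

\maketitle

\section{Introduction}

Doll and Zelditch \cite{DZ}, building on work of Doll, Gannot and Wunsch \cite{DGW}, studied the singularities of the trace of $U(t)=e^{-itH}$, where $H=H_0+P$ is a perturbed harmonic oscillator on $\R^d$. Their main theorem is an asymptotic expansion at $t=2\pi k$ under four restrictions: the frequencies of $H_0$ are equal, $P$ is classical of order $1$, the average of its principal symbol is a Morse function on the orbit space $\CP^{d-1}$, and $k$ is fixed. In this article we first remove the first three restrictions together. For equal frequencies we then remove the last three together, and reach the largest possible order of magnitude of $k$. This uniformity is strong enough to determine the size of the remainder in the Weyl law.

The first result comes from a parametrix for the reduced propagator and Mehler's formula. The second combines averaging with a change of variables which makes the phase of the trace exactly linear in time. This change of variables exists however degenerate the critical points of the averaged symbol are.

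We fix some notation. Write $z=(x,\xi)\in\R^{2d}$ and $z_j=(x_j,\xi_j)$, and let
\[
 H_0=\Op^w(p_2),\qquad p_2(z)=\frac12\sum_{j=1}^d\omega_j|z_j|^2,\qquad \omega_j>0 .
\]
Every positive definite quadratic form takes this shape in suitable linear symplectic coordinates. Let $\Phi_t$ be the Hamilton flow of $p_2$, let $\Sigma=\{p_2=1\}$, and put $\{f,g\}=\pa_xf\cdot\pa_\xi g-\pa_\xi f\cdot\pa_xg$. The isotropic symbol class $\Gamma^r$ is defined by the estimates $|\pa^\alpha a(z)|\le C_\alpha\ang z^{r-|\alpha|}$. Throughout,
\[
 H=H_0+P,\qquad P=\Op^w(p),\qquad p\in\Gamma^m\text{ real},\qquad 0<m<2 .
\]
We write $p\in\Gcl^1$ if $m=1$ and $p\sim p_1+p_0+\cdots$ with $p_j$ homogeneous of degree $j$. For a large energy $\lambda$ and $a\in\Gamma^m$ we set
\[
 \ep=\lambda^{m/2-1},\qquad a^\lambda(z)=\lambda^{-m/2}a(\lambda^{1/2}z).
\]
Thus $\ep$ is the relative size of the perturbation. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H$. Given $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, the singularity of the trace at time $T$ is described by
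\begin{equation}\label{eq:I}
\begin{aligned}
 I_T(\lambda)&=\frac1{2\pi}\int e^{it\lambda}\chi(t-T)\Tr U(t)\,dt\\
 &=\sum_je^{iT(\lambda-\lambda_j)}\check\chi(\lambda-\lambda_j),
\end{aligned}
\end{equation}
where $\check\chi(u)=(2\pi)^{-1}\int e^{itu}\chi(t)\,dt$.

\subsection{Statement of Results at a Fixed Period}
Fix $T\in\R$. Let $\jcal=\{j:\omega_jT\in2\pi\Z\}$ and $n=|\jcal|$. The fixed points of $\Phi_T$ in $\Sigma$ form the ellipsoid $\Sigma_T=\Sigma\cap\{z_j=0\text{ for }j\notin\jcal\}$. We denote its Liouville probability measure by $\mu$, and put
\[
 c_T=\frac1{(n-1)!}\prod_{j\in\jcal}\frac1{\omega_j\cos(\omega_jT/2)}\prod_{j\notin\jcal}\frac1{2i\sin(\omega_jT/2)} .
\]
For $u\in C^\infty(\R^{2d}\setminus0)$ define
\begin{align*}
 f_T[u]&=\int_0^Tu\circ\Phi_t\,dt,\\
 g_T[u]&=\frac12\int_0^T\!\!\int_0^t\{u\circ\Phi_t,u\circ\Phi_s\}\,ds\,dt-\frac u2\,z\cdot\nabla f_T[u]\\
 &\qquad-\frac14\sum_{j\notin\jcal}\cot(\omega_jT/2)\,\big|\nabla_{z_j}f_T[u]\big|^2 .
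\end{align*}

\begin{theorem}\label{thm:fixed}
Let $\chi$ be supported in a small interval, depending only on $\omega$ and $T$. If $n=0$, then $I_T(\lambda)=O(\lambda^{-\infty})$. If $n\ge1$, then
\begin{equation}\label{eq:fixed}
 I_T(\lambda)=c_T\lambda^{n-1}e^{iT\lambda}\int_{\Sigma_T}e^{-iS_\lambda}a_\lambda\,d\mu+O(\lambda^{-\infty}),
\end{equation}
where $S_\lambda$ is real and, in $C^\infty(\Sigma_T)$,
\[
 a_\lambda=1+O(\ep),\qquad S_\lambda=\lambda\big(\ep f_T[p^\lambda]+\ep^2g_T[p^\lambda]+O(\ep^3)\big).
\]
If $p\in\Gcl^1$, there are $a_l\in C^\infty(\Sigma_T)$ such that
\begin{equation}\label{eq:fixedcl}
 I_T(\lambda)\sim c_T\lambda^{n-1}e^{iT\lambda}\sum_{l=0}^\infty\lambda^{-l/2}\int_{\Sigma_T}e^{-i\lambda^{1/2}f_T[p_1]}a_l\,d\mu ,
\end{equation}
and $a_0=\exp(-if_T[p_0]-ig_T[p_1])$.
\end{theorem}

In \eqref{eq:fixedcl} the terms with $l<L$ leave an error $O(\lambda^{n-1-L/2})$. The function $-S_\lambda/\lambda$ is the critical value of the phase \eqref{eq:phase} below, so it can be computed to any order in $\ep$.

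\subsection{Statement of Results for Long Times}\label{sec:longintro}
In the remaining statements $\omega_1=\dots=\omega_d=1$ and $d\ge2$. Let $\X u=(2\pi)^{-1}\int_0^{2\pi}u\circ\Phi_t\,dt$. We regard flow invariant functions on $\Sigma$ as functions on $\CP^{d-1}$, and we also write $\mu$ for the induced probability measure there.

By averaging (Lemma~\ref{lem:average}) we obtain an invariant symbol $b\in\Gamma^m$, with $b-\X p\in\Gamma^{2m-2}$, such that $H$ and $H_0+\Op^w(b)$ have the same eigenvalues up to rapidly decreasing errors. For large $\lambda$ and $y\in\Sigma$ we define the \emph{action function}
\begin{equation}\label{eq:nu}
 \nu_\lambda(y)=E-d/2,\qquad\text{where}\quad E+b(E^{1/2}y)=\lambda .
\end{equation}
For $p\in\Gcl^1$ we shall see that
\begin{equation}\label{eq:nucl}
 \nu_\lambda=\lambda-d/2-\lambda^{1/2}q_1-q_0+O(\lambda^{-1/2}),
\end{equation}
where $q_1=\X p_1$ and
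\begin{equation}\label{eq:q0}
 q_0=\X p_0+\frac1{4\pi}\int_0^{2\pi}(t-\pi)\,\X\{p_1,p_1\circ\Phi_t\}\,dt-\frac12q_1^2 .
\end{equation}

\begin{theorem}\label{thm:long}
Let $\supp\chi\subset(-2\pi,2\pi)$. There is $c>0$ such that, uniformly for integers $|k|\le c/\ep$,
\begin{equation}\label{eq:long}
 I_{2\pi k}(\lambda)=\frac{\lambda^{d-1}}{(d-1)!}\int_{\CP^{d-1}}e^{2\pi ik\nu_\lambda(y)}a_\lambda(2\pi k\ep,y)\,d\mu(y)+O(\lambda^{-\infty}).
\end{equation}
The functions $a_\lambda(s,y)$ are bounded in $C^\infty$ in $(s,y)$, and $a_\lambda(s,y)=1+O(|s|+\ep)$.
\end{theorem}

Under the hypotheses of \cite{DZ} this takes the following form. We use the Fubini--Study metric of volume $\pi^{d-1}/(d-1)!$.

\begin{corollary}\label{cor:morse}
Let $p\in\Gcl^1$ and let $q_1$ be a Morse function on $\CP^{d-1}$. At each critical point $y_j$, let $d_j$ be the absolute value of the determinant of the Hessian and $\sigma_j$ its signature. Uniformly for $1\le k\le c\lambda^{1/2}$,
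\begin{multline*}
 I_{2\pi k}(\lambda)=\Big(\frac{\lambda^{1/2}}{\pi k}\Big)^{d-1}e^{2\pi ik(\lambda-d/2)}\\
 \cdot\Big(\sum_j d_j^{-1/2}e^{-\pi i\sigma_j/4}e^{-2\pi ik(\lambda^{1/2}q_1(y_j)+q_0(y_j))}+O(k\lambda^{-1/2})\Big).
\end{multline*}
\end{corollary}

\begin{remark}
Theorem 1.1 of \cite{DZ} (we refer to the arXiv version) has $\X p_0$ in place of $q_0$. Both further terms in \eqref{eq:q0} are needed. If $p_1$ is even, conjugating $H$ by the translation $x_1\mapsto x_1+1$ preserves the spectrum and $\X p_1$, but adds $1/2$ to $\X p_0$. The bracket term compensates for this. The last term is already visible in the solution $E=\lambda-a\lambda^{1/2}+a^2/2+O(\lambda^{-1/2})$ of $E+aE^{1/2}=\lambda$.
\end{remark}

\subsection{Statement of Results on the Weyl Law}
Let $\ncal(\lambda)=\#\{j:\lambda_j\le\lambda\}$ and define $R(\lambda)$ by
\[
 \ncal(\lambda)=(2\pi)^{-d}\vol\{p_2+p\le\lambda\}+\lambda^{d-1}R(\lambda).
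\]
For $p\in\Gcl^1$, Helffer and Robert proved $R=O(1)$ (see \cite{Helffer}). By \cite[Theorem 1.2]{DGW}, $R=o(1)$ if the set where $dq_1$ vanishes to infinite order has measure zero. Put $\saw(u)=\frac12-u+\lfloor u\rfloor$, and let
\[
 D(\lambda)=\sup_{0\le v-u\le1}\big|\mu\{\nu_\lambda\in[u,v)+\Z\}-(v-u)\big|
\]
be the discrepancy of $\nu_\lambda$ modulo $1$.

\begin{theorem}\label{thm:weyl}
For every real $p\in\Gamma^m$,
\begin{equation}\label{eq:weyl}
 R(\lambda)=\int\frac{\saw(\nu_\lambda)}{(d-1)!}\,d\mu+O\Big(\ep+\int\ang{\ep^{-1}\dist(\nu_\lambda,\Z)}^{-2}d\mu\Big).
\end{equation}
Moreover, there is $C>0$ such that for large $\lambda$
\begin{equation}\label{eq:twosided}
 C^{-1}D(\lambda)-C\ep\le\sup_{|t|\le1}|R(\lambda+t)|\le CD(\lambda)+C\ep .
\end{equation}
Both statements remain true if $\nu_\lambda$ is changed by $O(\ep)$. In particular, for $p\in\Gcl^1$ the error term in \eqref{eq:nucl} may be dropped.
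\end{theorem}

\begin{corollary}\label{cor:weyl}
\begin{enumerate}[(i)]
\item $R(\lambda)\to0$ if and only if $\int e^{2\pi ik\nu_\lambda}d\mu\to0$ for each $k\ge1$.
\item Suppose that $p^\lambda\to p_m$ in $C^\infty(\R^{2d}\setminus0)$, and that the Hessian of $\X p_m$ has rank at least $r\ge1$ at every critical point on $\CP^{d-1}$. Then $R(\lambda)=O(\ep+\lambda^{-mr/4})$.
\item If $p\in\Gcl^1$ and $r\ge2$, in particular if $q_1$ is a Morse function, then
\[
 \ncal(\lambda)=(2\pi)^{-d}\vol\{p_2+p\le\lambda\}+O(\lambda^{d-3/2}).
\]
\end{enumerate}
\end{corollary}

The error $\ep$ and the range $|k|\le c/\ep$ are both optimal, even in the Morse case.

\begin{theorem}\label{thm:sharp}
For all $d\ge2$ and $0<m<2$ there is a real $p\in\Gamma^m$, classical if $m=1$, such that $p^\lambda\to p_m$, the function $\X p_m$ is Morse on $\CP^{d-1}$, and
\begin{enumerate}[(i)]
\item $\limsup_{\lambda\to\infty}|R(\lambda)|/\ep>0$;
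\item for a suitable $\chi$, the conclusion of Theorem~\ref{thm:long} fails if $c$ is large.
\end{enumerate}
\end{theorem}

\subsection{Related Results and Problems}
The reduced propagator is used as in \cite{DGW}, where upper bounds for $I_{2\pi k}$ are proved in some degenerate cases, and we work with its Weyl symbol as in \cite{DZ}. Averaging goes back to Weinstein \cite{Weinstein} and Guillemin \cite{Guillemin}, and was applied to perturbations of order $1$ in \cite{DZ}. In the physics literature, trace formulas given by an integral over a perturbed family of periodic orbits were derived by Creagh \cite{Creagh}.

The closest general theory is Ivrii's, for semiclassical operators with periodic flow; see \cite[Section 4.7]{Ivrii98} and the summary in \cite{Ivrii10}. It gives the leading term of the trace at multiples of the period as an integral over the energy surface. It also gives Weyl laws with a sawtooth correction and very small remainders, under non-degeneracy conditions on the averaged perturbation. The upper bounds in Corollary~\ref{cor:weyl}(ii) and (iii) are results of that type. Remainder estimates at critical energies in terms of volumes of thin energy shells were obtained by Zielinski \cite{Zielinski}. What we add is that \eqref{eq:fixed} and \eqref{eq:long} hold modulo $O(\lambda^{-\infty})$ with no condition on the perturbation, together with the two-sided estimate \eqref{eq:twosided} and Theorem~\ref{thm:sharp}. The change of variables in Proposition~\ref{prop:linear} is a device of Tougeron \cite{Tougeron}, also used in \cite[Section 3.1]{HormanderFIO}.

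We do not treat long times for unequal frequencies. Nor do we describe the trace for $|k|>c/\ep$, where one expects the non-constant periodic orbits of the averaged symbol on $\CP^{d-1}$ to contribute.

\section{Isotropic Calculus and Quantization}

We use the following standard facts about $G^r=\Op^w(\Gamma^r)$; see \cite{Helffer,Shubin} and \cite[Section 2]{DGW}. If $a\in\Gamma^r$ and $a'\in\Gamma^{r'}$, the symbol $a\#a'$ of the product has an asymptotic expansion whose $l$-th term is bilinear in the $l$-th derivatives of $a$ and $a'$ and lies in $\Gamma^{r+r'-2l}$. The commutator has symbol $i\{a,a'\}$ modulo $\Gamma^{r+r'-6}$, with no error if $a$ is a quadratic polynomial. With $U_0(t)=e^{-itH_0}$,
\[
 U_0(-t)\Op^w(a)U_0(t)=\Op^w(a\circ\Phi_t).
\]
Operators in $G^r$ have order $r$ on the isotropic Sobolev spaces $H_0^{-s/2}L^2$. All these statements are uniform over bounded sets of symbols. Finally, $H$ is self-adjoint on the domain of $H_0$, and $\lambda_j\asymp j^{1/d}$ for large $j$.

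Put $h=1/\lambda$, so that $h\le\ep$, and $\Op_h(a)=\Op^w(a(h^{1/2}\,\cdot))$. A dilation conjugates $\Op_h$ to the semiclassical Weyl quantization, whose product we denote by $\#_h$. We have
\[
 hH=\Op_h(p_2+\ep p^\lambda),\qquad \Tr\Op_h(u)=(2\pi h)^{-d}\int u\,dz\quad(u\in\scal).
\]
A family of operators is \emph{negligible} if its trace norm is $O(h^\infty)$.

A family of smooth functions depending on $\lambda$ is \emph{admissible} if it is bounded in $C^\infty$ on compact sets. When $p\in\Gcl^1$, we also require an asymptotic expansion in $C^\infty$ in non-negative powers of $\lambda^{-1/2}$. For example, $p^\lambda$ is admissible on $\R^{2d}\setminus0$. Admissibility is preserved by composition, by solving ordinary differential equations, by the implicit function theorem (with uniformly invertible differential), and by asymptotic summation in $h$.

We apply stationary phase \cite[Section 7.7]{HormanderI} only to admissible phases which are small perturbations of a fixed phase with non-degenerate critical points. The estimates are then uniform, and the coefficients are admissible functions of the parameters.

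Fix a real $\psi\in C_c^\infty(\R^{2d}\setminus0)$ equal to $1$ near $\Sigma$, and let $\Psi=\Op_h(\psi)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(i)]
\item Let $\psi'\in C_c^\infty(\R^{2d}\setminus0)$ and let $a_\lambda$ be bounded in $\Gamma^r$. Suppose that for every $M$, up to a family bounded in $\Gamma^{-M}$, the symbol $a_\lambda$ vanishes near $\supp\psi'(h^{1/2}\,\cdot)$. Then $\Op^w(a_\lambda)\Op_h(\psi')$ is negligible.
\item For $\rho\in\scal(\R)$, the operator $\rho(\lambda-H)(1-\Psi)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $L$, the family $\lambda^L\psi'(h^{1/2}\,\cdot)$ is bounded in $\Gamma^{2L}$. By the composition formula, $\lambda^La_\lambda\#\psi'(h^{1/2}\,\cdot)$ is bounded in $\Gamma^{2L-M}$ for all $L$ and $M$.

(ii) Choose $\delta>0$ and cutoffs $\psi_0=\psi,\psi_1,\psi_2,\dots$, all equal to $1$ near $\{|p_2-1|\le2\delta\}$, with $\psi_l=1$ near $\supp\psi_{l+1}$. Let $Hu=Eu$ with $\|u\|=1$ and $|hE-1|\le\delta$. Set $\Psi_l=\Op_h(\psi_l)$, $g_l=(1-\psi_l)/(p_2-hE)$ and
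\[
 R_l=\Op_h(g_l)(hH-hE)-(1-\Psi_l).
\]
Since $\ang{h^{1/2}z}\ge h^{1/2}\ang z$, the family $g_l(h^{1/2}\,\cdot)$ is bounded in $\Gamma^0$ and is $O(\lambda^{m/2})$ in $\Gamma^{-m}$. Hence $\|\Op_h(g_l)hP\|=O(\ep)$. The rest of $R_l$ has norm $O(h)$, so $\|R_l\|=O(\ep)$. By (i), $R_l\Psi_{l+1}$ is negligible. As $(1-\Psi_l)u=-R_lu$, we get
\[
 \|(1-\Psi_l)u\|\le C_l\,\ep\,\|(1-\Psi_{l+1})u\|+O(h^\infty).
\]
Iteration gives $\|(1-\Psi)u\|=O(h^\infty)$, uniformly in $E$.

If $(u_j)$ is an orthonormal eigenbasis, the trace norm in question is at most $\sum_j|\rho(\lambda-\lambda_j)|\,\|(1-\Psi)u_j\|$. The terms with $|h\lambda_j-1|\le\delta$ have just been estimated. The others contribute $O(h^\infty)$ because $\rho\in\scal$.
\end{proof}

\section{Averaging}

In this section all $\omega_j$ equal $1$. For $F\in G^m$ with $m>0$, the unitary operator $e^{iF}$ is in general not in $G^0$. We therefore use only finitely many conjugations at a time, and compare eigenvalues.

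\begin{lemma}\label{lem:average}
There is a real flow invariant $b\in\Gamma^m$, classical if $p\in\Gcl^1$, with the following properties, where $B=\Op^w(b)$.
\begin{enumerate}[(i)]
\item $[H_0,B]=0$, and the eigenvalues $\lambda_j'$ of $H_0+B$ satisfy $\lambda_j-\lambda_j'=O(j^{-\infty})$.
\item $b=\X p+\frac1{4\pi}\int_0^{2\pi}(t-\pi)\X\{p,p\circ\Phi_t\}\,dt$ modulo $\Gamma^{3m-4}$.
\item $\vol\{p_2+b\le\lambda\}=\vol\{p_2+p\le\lambda\}+O(\lambda^{d-1}\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a remark. Let $A\in H_0+G^m$ be self-adjoint, and let $R$ be symmetric and of order $r\le0$ on the isotropic Sobolev spaces. By ellipticity $\pm R\le C'(A+C)^{r/2}$. By the min-max principle, the $j$-th eigenvalues of $A$ and $A+R$ then differ by $O(j^{r/(2d)})$.

Let $\delta=2-m$. We construct operators $A_l=\Op^w(p_2+b^{(l)}+r^{(l)})$ with real symbols, where $b^{(l)}\in\Gamma^m$ is invariant and $r^{(l)}\in\Gamma^{m-l\delta}$. We start from $b^{(0)}=0$ and $r^{(0)}=p$. Given $A_l$, let $F=\Op^w(f)$ with
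\[
 f=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,r^{(l)}\circ\Phi_t\,dt .
\]
Then $\X f=0$, and integration by parts gives $\{p_2,f\}=\X r^{(l)}-r^{(l)}$. Since $\ad F$ does not raise orders, the usual commutator and energy estimates show that $F$ is essentially self-adjoint and that $e^{isF}$ is bounded on each isotropic Sobolev space. Taylor's formula reads
\begin{multline*}
 e^{iF}A_le^{-iF}=\sum_{k<K}\frac{(i\ad F)^kA_l}{k!}\\
 +\int_0^1\frac{(1-s)^{K-1}}{(K-1)!}\,e^{isF}\big((i\ad F)^KA_l\big)e^{-isF}\,ds,
\end{multline*}
and $(i\ad F)^kA_l\in G^{2-k\delta}$. Let $A_{l+1}$ be a self-adjoint asymptotic sum of the series. It has the required form, with $b^{(l+1)}=b^{(l)}+\X r^{(l)}$. The operator $e^{iF}A_le^{-iF}-A_{l+1}$ has order $-\infty$, so the eigenvalues of $A_l$ and $A_{l+1}$ differ by $O(j^{-\infty})$.

Let $b$ be the average of a real asymptotic sum of $\sum_l\X r^{(l)}$. Then $B$ commutes with $H_0$, and $A_l-H_0-B\in G^{m-l\delta}$ for every $l$. This proves (i).

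In the first step, $r^{(1)}=\frac12\{p+\X p,f\}$ modulo $\Gamma^{3m-4}$. Since $\X\{\X p,f\}=\{\X p,\X f\}=0$, we obtain (ii).

Replacing commutators by Poisson brackets in the series changes it by an element of $\Gamma^{2m-6}\subset\Gamma^{m-2}$. The result is the Taylor series of the symbol of $A_l$ along the Hamilton flow of $f$. Up to time $1$, this flow changes $\ang z$ by a bounded factor. After finitely many steps we conclude that
\[
 p_2+b=(p_2+p)\circ\kappa+O(\ang z^{m-2})
\]
for a volume preserving diffeomorphism $\kappa$. Hence $\kappa^{-1}\{p_2+p\le\lambda\}$ lies between the two sets $\{p_2+b\le\lambda\pm C\ep\}$. Their volumes differ by $O(\lambda^{d-1}\ep)$, which proves (iii).
\end{proof}

Since $\pa_Eb(E^{1/2}y)=O(E^{m/2-1})$, equation \eqref{eq:nu} has a unique solution for large $\lambda$, and
\begin{equation}\label{eq:beta}
 \pa_\lambda\nu_\lambda=1+O(\ep),\qquad \nu_\lambda=\lambda-d/2-\lambda\ep\beta_\lambda .
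\end{equation}
Here $\beta_\lambda(y)=b^\lambda((E/\lambda)^{1/2}y)$ is admissible and equals $\X p^\lambda+O(\ep)$ in $C^\infty$. If $p\in\Gcl^1$, then $b\sim b_1+b_0+\cdots$ and $E^{1/2}=\lambda^{1/2}-b_1/2+O(\lambda^{-1/2})$. Therefore
\[
 \beta_\lambda=b_1+\lambda^{-1/2}(b_0-b_1^2/2)+O(\lambda^{-1}).
\]
Together with (ii) this gives \eqref{eq:nucl} and \eqref{eq:q0}.

\section{Fourier Integral Operators}

In this section the frequencies are arbitrary. Let $J(x,\xi)=(\xi,-x)$, so that the Hamilton field of $f$ is $J\nabla f$ and $\{f,g\}=\nabla f\cdot J\nabla g$.

\subsection{Parametrix for Small Hamiltonians}
Let $t$ range over a compact interval containing $0$. Let $f_1(t,z)$ and $f_2(t,z)$ be real and admissible for $z\ne0$, and assume that $f_i(t,h^{1/2}\,\cdot)$ is bounded in $\Gamma^2$. For $\eta\in\R^2$ put $f=\eta_1f_1+\eta_2f_2$, and let $V(t)$ be the unitary solution of
\[
 ih\pa_tV=\Op_h(f(t))V,\qquad V(0)=1 .
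\]
In our applications $V$ is given explicitly. Choose real $\psi',\psi''\in C_c^\infty(\R^{2d}\setminus0)$ with $\psi'=1$ near $\supp\psi$ and $\psi''=1$ near $\supp\psi'$, and put $\tilde f=\psi''f$.

\begin{lemma}\label{lem:wkb}
For small $\eta$ there are admissible functions $\phi$ and $a$ of $(t,\eta,z)$ such that $V(t)\Psi-\Op_h(e^{i\phi/h}a)$ is negligible, uniformly in $(t,\eta)$. The phase is real and solves
\begin{equation}\label{eq:HJ}
 \pa_t\phi+\tilde f\big(t,z-\tfrac12J\nabla\phi\big)=0,\qquad \phi|_{t=0}=0 .
\end{equation}
The amplitude is supported within distance $O(|\eta|)$ of $\supp\psi$. At $\eta=0$ we have $\phi=0$ and $a=\psi$.
\end{lemma}

\begin{proof}
By the formula for the Weyl product, $u\mapsto\tilde f\#_hu$ is the semiclassical Weyl operator on $\R^{2d}$ with symbol $\tilde f(t,z-\frac12J\zeta)$. We apply the WKB method \cite[Chapter 10]{Zworski} to the equation $ih\pa_tu=\tilde f\#_hu$ with $u(0)=\psi$. Its eikonal equation is \eqref{eq:HJ}.

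Let $\kappa_t$ be the Hamilton flow of $\tilde f$. Along the characteristic starting at $(z,\zeta)=(y,0)$ we have
\begin{equation}\label{eq:char}
 z+\tfrac12J\zeta=y,\qquad z-\tfrac12J\zeta=\kappa_t(y).
\end{equation}
The map $y\mapsto z=\frac12(y+\kappa_t(y))$ differs from the identity by $O(|\eta|)$ in $C_c^\infty$. For small $\eta$ it is therefore a diffeomorphism, and \eqref{eq:HJ} has an admissible solution with $\nabla\phi=\zeta$ on the whole time interval.

We solve the transport equations along the same curves, with initial values $\psi,0,0,\dots$, and take an asymptotic sum $a$. It has the stated properties, and $u=e^{i\phi/h}a$ satisfies $ih\pa_tu-\tilde f\#_hu=O(h^\infty)$ in $\scal$.

We have $\psi'=1$ near $z-\frac12J\nabla\phi$ for $z\in\supp a$. Hence $\psi'\#_hu=u+O(h^\infty)$ in $\scal$, and $\Op_h(f-\tilde f)\Op_h(u)$ is negligible by Lemma~\ref{lem:local}(i). Thus $(ih\pa_t-\Op_h(f))\Op_h(u)$ is negligible. Duhamel's formula and the unitarity of $V$ finish the proof.
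\end{proof}

Next we take traces against $U_0(t)$. Let $\jcal\subset\{1,\dots,d\}$ have $n$ elements, and write $z=(z',z'')$ with $z'=(z_j)_{j\in\jcal}$. Put $\theta_j=\omega_jt/2$, and suppose that $\cos\theta_j\ne0$ for $j\in\jcal$ and $\sin\theta_j\ne0$ for $j\notin\jcal$. Then for $u\in\scal$,
\begin{equation}\label{eq:mehler}
 \Tr U_0(t)\Op_h(u)=\frac{C(t)}{(2\pi h)^{n+2(d-n)}}\iint e^{iQ_t(z,\zeta'')/h}u(z)\,dz\,d\zeta'',
\end{equation}
where $C(t)=\prod_{j\in\jcal}(\cos\theta_j)^{-1}\prod_{j\notin\jcal}(2i\sin\theta_j)^{-1}$ and
\[
 Q_t=-\sum_{j\in\jcal}\tan\theta_j\,|z_j|^2+\sum_{j\notin\jcal}\Big(\frac14\cot\theta_j\,|\zeta_j|^2-z_j\cdot\zeta_j\Big).
\]
Indeed, if no $\cos\theta_j$ vanishes, Mehler's formula \cite{HormanderMehler} states that
\[
 U_0(t)=\Op_h\Big(\prod_j(\cos\theta_j)^{-1}e^{-i\tan\theta_j|z_j|^2/h}\Big),
\]
and \eqref{eq:mehler} follows by evaluating the Gaussian integral in $\zeta''$. The remaining values of $t$ are covered by continuity.

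Now let $u=e^{i\phi/h}a$ come from Lemma~\ref{lem:wkb}, so that $\nabla\phi=O(|\eta|)$. Integration by parts in $z''$ shows that the region $|\zeta''|\ge1$ contributes $O(h^\infty)$ to \eqref{eq:mehler}. The form $Q_t$ is non-degenerate in $(z'',\zeta'')$. For small $\eta$ we may therefore restrict the integral to any fixed neighborhood of $z''=\zeta''=0$. Since $a$ vanishes near $z=0$, the case $\jcal=\emptyset$ gives the following.

\begin{lemma}\label{lem:nonstat}
Let $u=e^{i\phi/h}a$ be as in Lemma~\ref{lem:wkb}. If $t$ ranges over a compact set on which no $\sin(\omega_jt/2)$ vanishes, then $\Tr U_0(t)\Op_h(u)=O(h^\infty)$, uniformly for small $\eta$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:fixed}}
The reduced propagator $V(t)=U_0(-t)U(t)$ satisfies $ih\pa_tV=\Op_h(\ep\,p^\lambda\circ\Phi_t)V$. Lemma~\ref{lem:wkb} applies with $\eta=(\ep,0)$, on an interval containing $0$ and $T+\supp\chi$. Expanding \eqref{eq:HJ} in $\eta_1$, we find $\phi=\ep\phi^{(1)}+\ep^2\phi^{(2)}+O(\ep^3)$ near $\supp\psi$, where
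\begin{equation}\label{eq:phi12}
 \phi^{(1)}=-f_t[p^\lambda],\qquad \phi^{(2)}=-\frac12\int_0^t\!\!\int_0^s\{p^\lambda\circ\Phi_s,p^\lambda\circ\Phi_r\}\,dr\,ds .
\end{equation}
By Lemma~\ref{lem:local}(ii), writing $t=T+\tau$,
\[
 I_T(\lambda)=\frac{e^{iT\lambda}}{2\pi}\int\chi(\tau)e^{i\tau/h}\Tr\big(U_0(t)\Op_h(e^{i\phi/h}a)\big)\,d\tau+O(h^\infty).
\]
If $n=0$, Lemma~\ref{lem:nonstat} proves the claim.

Let $n\ge1$. We take $\supp\chi$ inside an interval about $0$ on which $\omega_j|\tau|<\pi$ for all $j$ and $\sin\theta_j\ne0$ for $j\notin\jcal$. Insert \eqref{eq:mehler} and localize near $z''=\zeta''=0$. Then $z'$ stays away from $0$, and we can write $z'=E^{1/2}y$ with $y\in\Sigma_T$. In these coordinates
\begin{equation}\label{eq:polar}
 dz'=\frac{(2\pi)^n}{(n-1)!\prod_{j\in\jcal}\omega_j}\,E^{n-1}\,dE\,d\mu(y).
\end{equation}
For fixed $y$, the phase in the variables $(\tau,E,z'',\zeta'')$ is
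\begin{equation}\label{eq:phase}
\begin{aligned}
 \tau&-E\sum_{j\in\jcal}\tan(\omega_j\tau/2)|y_j|^2\\
 &+\sum_{j\notin\jcal}\Big(\frac14\cot\theta_j\,|\zeta_j|^2-z_j\cdot\zeta_j\Big)+\phi(T+\tau,E^{1/2}y,z'').
\end{aligned}
\end{equation}
Without $\phi$, its only critical point is $(0,1,0,0)$. Up to third order terms at that point, it equals
\[
 \tau(1-E)+\sum_{j\notin\jcal}\Big(\frac14\cot(\omega_jT/2)|\zeta_j|^2-z_j\cdot\zeta_j\Big).
\]
The Hessian of this function has signature $0$ and determinant $\pm1$.

Since $\phi=O(\ep)$, the full phase \eqref{eq:phase} also has a unique critical point. It satisfies
\[
 E-1=\ep\,\pa_t\phi^{(1)},\qquad \tau=\ep\,\pa_E\phi^{(1)},\qquad \zeta_j=\ep\,\nabla_{z_j}\phi^{(1)}
\]
up to $O(\ep^2)$, and $z''=O(\ep)$. Here and in the next formula all functions are evaluated at $t=T$, $z=y$. The critical value is
\begin{multline*}
 \ep\phi^{(1)}+\ep^2\Big(\phi^{(2)}+\pa_t\phi^{(1)}\,\pa_E\phi^{(1)}\\
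 +\frac14\sum_{j\notin\jcal}\cot(\omega_jT/2)\,|\nabla_{z_j}\phi^{(1)}|^2\Big)+O(\ep^3).
\end{multline*}
We denote it by $-S_\lambda(y)/\lambda$. We have $\pa_t\phi^{(1)}=-p^\lambda(y)$ and $\pa_E\phi^{(1)}=-\frac12y\cdot\nabla f_T[p^\lambda]$. By \eqref{eq:phi12}, $S_\lambda$ has the stated expansion.

Stationary phase produces the factor $(2\pi h)^{1+2(d-n)}$. Combined with the constants in \eqref{eq:mehler} and \eqref{eq:polar}, it gives $c_T\lambda^{n-1}$ times an admissible amplitude $a_\lambda=1+O(\ep)$. This proves \eqref{eq:fixed}.

If $p\in\Gcl^1$, then $S_\lambda-\lambda^{1/2}f_T[p_1]$ is admissible, with leading term $f_T[p_0]+g_T[p_1]$. Moving its exponential into the amplitude gives \eqref{eq:fixedcl}. \qed

\section{Trace Asymptotics for Long Times}

\subsection{Linearization of the Phase}
The next proposition makes no assumption on the critical points of $f$.

\begin{proposition}\label{prop:linear}
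In the setting of Lemma~\ref{lem:wkb}, let $f=\eta_1f_1+\eta_2f_2$ be independent of $t$. Uniformly for small $\eta$,
\[
 \Tr\big(e^{-i\Op_h(f)/h}\Psi\big)=(2\pi h)^{-d}\int e^{-if(z)/h}c(\eta,z)\,dz+O(h^\infty),
\]
where $c$ is admissible, is supported within distance $O(|\eta|)$ of $\supp\psi$, and satisfies $c(0,z)=\psi(z)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wkb} at $t=1$, the trace equals $(2\pi h)^{-d}\int e^{i\phi(1,z)/h}a\,dz$ up to $O(h^\infty)$. Since $\tilde f=f$ near $\supp\psi$, we write $f$ for $\tilde f$. It suffices to find an admissible diffeomorphism $\Theta=\mathrm{id}+O(|\eta|)$ with
\begin{equation}\label{eq:theta}
 f(\Theta(z))=-\phi(1,z),
\end{equation}
and to use $\Theta(z)$ as the variable of integration. All matrices below are admissible functions of $(t,\eta,z)$.

Let $w=z-\frac12J\nabla\phi(t,z)$. By \eqref{eq:char}, $w=\kappa_t(y)$, where $z=\frac12(y+\kappa_t(y))$. The Hamilton field is invariant under its own flow, so
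\[
 w-z=z-y=\frac12\int_0^tJ\nabla f(\kappa_s(y))\,ds=A\nabla f(y),
\]
with $A=\frac12\int_0^td\kappa_s(y)J\,ds$. It follows that
\[
 \nabla f(z)=\Big(1+\int_0^1\nabla^2f\big(y+s(z-y)\big)\,ds\;A\Big)\nabla f(y).
\]
The matrix in parentheses is $1+O(|\eta|)$, hence invertible. Thus $w-z=L\nabla f(z)$ for an admissible matrix $L$.

Put $G(z,v)=\int_0^1(1-s)\nabla^2f(z+sv)\,ds$, and for any matrix $M$ set
\[
 \mathcal T(M)=M+M^{\mathsf T}G\big(z,M\nabla f(z)\big)M .
\]
By Taylor's formula,
\begin{equation}\label{eq:taylor}
 f\big(z+M\nabla f(z)\big)=f(z)+\nabla f(z)\cdot\mathcal T(M)\nabla f(z).
\end{equation}
The eikonal equation says that $\pa_t\phi=-f(w)$. Hence
\[
 -\phi(1,z)=f(z)+\nabla f(z)\cdot W\nabla f(z),\qquad W=\int_0^1\mathcal T(L)\,dt .
\]
The function $G$ and all its derivatives in $(z,v)$ are $O(|\eta|)$. So $\mathcal T$ differs from the identity by $O(|\eta|)$ in $C^1$ on bounded sets of matrices. By the contraction principle, the equation $\mathcal T(M)=W$ has an admissible solution $M(\eta,z)$ for small $\eta$.

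Let $\Theta(z)=z+M\nabla f(z)$. It differs from the identity by $O(|\eta|)$ in $C_c^\infty$, and \eqref{eq:taylor} gives \eqref{eq:theta}.
\end{proof}

\subsection{Traces on an Energy Surface}
From now on all $\omega_j$ equal $1$, and $B$ is given by Lemma~\ref{lem:average}. For $\vartheta\in\{0,1\}$ let $g=p_2+\vartheta\ep b^\lambda$. For $y\in\Sigma$, let $\beta^\vartheta(E,y)$ be the value of $b^\lambda$ at the point of the ray through $y$ where $g=E$. Then $\beta^0(1,y)=b^\lambda(y)$, and $\beta^1(1,y)=\beta_\lambda(y)$ in the notation of \eqref{eq:beta}.

\begin{proposition}\label{prop:surface}
Let $\supp\chi\subset(-2\pi,2\pi)$ and $\chi(0)=1$. There is $s_0>0$ such that, uniformly for $|s|\le s_0$,
\begin{multline*}
 \Tr\big(\check\chi(\lambda-H_0-\vartheta B)\,e^{-isB/\ep}\big)\\
 =\frac{\lambda^{d-1}}{(d-1)!}\int_{\CP^{d-1}}e^{-is\lambda\beta^\vartheta(1,y)}a(s,y)\,d\mu(y)+O(\lambda^{-\infty}),
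\end{multline*}
where $a$ is admissible and $a=1+O(|s|+\vartheta\ep+h)$.
\end{proposition}

\begin{proof}
We have $B/\ep=\Op_h(b^\lambda)/h$, and $B$ commutes with $H_0$. By Lemma~\ref{lem:local}(ii), applied to $H_0+\vartheta B$, the trace equals
\[
 \frac1{2\pi}\int\chi(t)e^{it/h}\Tr\big(e^{-i\Op_h(tg+sb^\lambda)/h}\Psi\big)\,dt+O(h^\infty).
\]
The exponential inside the trace is $U_0(t)e^{-i(s+\vartheta t\ep)\Op_h(b^\lambda)/h}$. By Lemma~\ref{lem:nonstat}, we may therefore cut $\chi$ off to any fixed neighborhood of $0$, provided $s_0$ is small. Proposition~\ref{prop:linear} then applies with $\eta=(t,s)$.

We use $E=g(z)$ and $y=p_2(z)^{-1/2}z$ as coordinates. By \eqref{eq:polar}, up to $O(h^\infty)$ the trace is
\[
 \frac{h^{-d}}{2\pi(d-1)!}\int_\Sigma\iint e^{i(t(1-E)-s\beta^\vartheta(E,y))/h}\,\tilde c(t,s,E,y)\,dt\,dE\,d\mu(y),
\]
where $\tilde c$ is admissible and compactly supported, and $\tilde c(0,0,1,y)=1+O(\vartheta\ep)$.

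The only critical point in $(t,E)$ is $E=1$, $t=-s\pa_E\beta^\vartheta(1,y)$. The Hessian there has determinant $-1$, and the critical value is exactly $-s\beta^\vartheta(1,y)$. Stationary phase gives the stated formula as an integral over $\Sigma$. Its phase is flow invariant, so we may replace the amplitude by its average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
For $|k|\le\lambda$, the derivative of $e^{2\pi iku}\check\chi(u)$ is $O(\lambda\ang u^{-\infty})$. By Lemma~\ref{lem:average}(i), replacing $\lambda_j$ by $\lambda_j'$ in \eqref{eq:I} therefore causes an error $O(\lambda^{-\infty})$. Since $U_0(2\pi k)=e^{-\pi idk}$, we get
\[
 I_{2\pi k}(\lambda)=e^{2\pi ik(\lambda-d/2)}\Tr\big(\check\chi(\lambda-H_0-B)e^{-2\pi ikB}\big)+O(\lambda^{-\infty}).
\]
Now apply Proposition~\ref{prop:surface} with $\vartheta=1$ and $s=2\pi k\ep$, and use \eqref{eq:beta}.
\end{proof}

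\begin{proof}[Proof of Corollary~\ref{cor:morse}]
We have $\beta_\lambda=q_1+\lambda^{-1/2}q_0+O(\lambda^{-1})$ in $C^\infty$. So $\beta_\lambda$ has one critical point near each $y_j$, and no others. The critical value is $q_1(y_j)+\lambda^{-1/2}q_0(y_j)+O(\lambda^{-1})$, and the Hessian differs from that of $q_1$ at $y_j$ by $O(\lambda^{-1/2})$. Apply stationary phase to \eqref{eq:long} with large parameter $2\pi k\lambda^{1/2}$, noting that $d\mu/(d-1)!=\pi^{1-d}\,d\vol$.
\end{proof}

\section{The Weyl Remainder}

\subsection{Counting in One Eigenspace}
Let $\hcal_N$ be the eigenspace of $H_0$ with eigenvalue $E_N=N+d/2$. Then
\[
 \dim\hcal_N=\binom{N+d-1}{d-1}=\frac{E_N^{d-1}}{(d-1)!}\big(1+O(N^{-1})\big).
\]
Let $\ncal_N(\lambda)$ be the number of eigenvalues $\le\lambda$ of $H_0+B$ on $\hcal_N$. Put $\ep_N=E_N^{m/2-1}$ and $e_N(y)=E_N+b(E_N^{1/2}y)$.

\begin{proposition}\label{prop:cluster}
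For large $N$ and all $\lambda\in\R$,
\[
 \Big|\frac{\ncal_N(\lambda)}{\dim\hcal_N}-\mu\{e_N\le\lambda\}\Big|\le\frac CN+C\int\ang{(\lambda-e_N)/\ep_N}^{-2}\,d\mu .
\]
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty((-2\pi,2\pi))$ with $\sum_k\chi(t+2\pi k)=1$. Then $\chi(0)=1$, and $\check\chi(E_N-H_0)$ is the projection onto $\hcal_N$. Let $\mathsf n$ be the normalized counting measure of the eigenvalues of $B/\ep_N$ on $\hcal_N$, and let $Z(y)=b(E_N^{1/2}y)/\ep_N$. Proposition~\ref{prop:surface}, with $\vartheta=0$ and energy $E_N$, gives
\[
 \hat{\mathsf n}(s)=\int e^{-isZ(y)}a(s,y)\,d\mu(y)+O(N^{-\infty}),\qquad |s|\le s_0,
\]
where $a$ is bounded in $C^\infty$ and $a(0,y)=1+O(N^{-1})$. The operator $BH_0^{-m/2}$ is bounded, so $\supp\mathsf n$ and the range of $Z$ lie in $[-CN,CN]$. Now apply Lemma~\ref{lem:tauber} at $x=(\lambda-E_N)/\ep_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weyl}}
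Put $\varkappa(u)=\ang{\ep^{-1}\dist(u,\Z)}^{-2}$. If $u'=u+O(\ep)$, then
\begin{equation}\label{eq:stable}
 \varkappa(u')\asymp\varkappa(u),\qquad \saw(u')=\saw(u)+O\big(\ep+\varkappa(u)\big).
\end{equation}
Changing $\nu_\lambda$ by $O(\ep)$ also changes $D(\lambda)$ by $O(\ep)$. The last assertion of the theorem thus follows from the first two.

We sum Proposition~\ref{prop:cluster} over $N$. Its left side vanishes unless $|E_N-\lambda|\le C\lambda\ep$. For these $O(\lambda\ep)$ values of $N$ we have $\dim\hcal_N\asymp\lambda^{d-1}$, $\ep_N\asymp\ep$ and $|\lambda-e_N|\asymp|\nu_\lambda-N|$. Moreover,
\[
 \sum_N\ang{(\nu_\lambda-N)/\ep}^{-2}\le C\varkappa(\nu_\lambda).
\]
For large $\lambda$ and every $N$, the condition $e_N\le\lambda$ is equivalent to $N\le\nu_\lambda$. Hence the counting function $\ncal'$ of $H_0+B$ satisfies
\[
 \ncal'(\lambda)=\int\binom{\lfloor\nu_\lambda\rfloor+d}{d}\,d\mu+\lambda^{d-1}\,O\Big(\ep+\int\varkappa(\nu_\lambda)\,d\mu\Big).
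\]
We have $d!\binom{l+d}d=(l+\frac{d+1}2)^d+O(l^{d-2})$ and $\nu_\lambda=\lambda+O(\lambda\ep)$. Therefore
\[
 \binom{\lfloor\nu_\lambda\rfloor+d}{d}=\frac{(\nu_\lambda+d/2)^d}{d!}+\frac{\lambda^{d-1}}{(d-1)!}\saw(\nu_\lambda)+O(\lambda^{d-1}\ep).
\]
By \eqref{eq:polar}, the first term integrates to $(2\pi)^{-d}\vol\{p_2+b\le\lambda\}$. Together with Lemma~\ref{lem:average}(iii), this proves \eqref{eq:weyl} for $\ncal'$. By Lemma~\ref{lem:average}(i), $\ncal'(\lambda-\ep)\le\ncal(\lambda)\le\ncal'(\lambda+\ep)$ for large $\lambda$. So \eqref{eq:beta} and \eqref{eq:stable} give \eqref{eq:weyl} for $\ncal$.

To prove \eqref{eq:twosided}, fix $\lambda$, write $D=D(\lambda)$, and set
\[
 S(t)=\int\saw(\nu_\lambda+t)\,d\mu,\qquad K(t)=\int\varkappa(\nu_\lambda+t)\,d\mu .
\]
For $|t|\le1$ we have $\nu_{\lambda+t}=\nu_\lambda+t+O(\ep)$. By \eqref{eq:weyl} and \eqref{eq:stable},
\begin{equation}\label{eq:RS}
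 \big|(d-1)!\,R(\lambda+t)-S(t)\big|\le C_1\big(\ep+K(t)\big),\qquad |t|\le1 .
\end{equation}
The function $S$ is $1$-periodic with mean zero, and for $0\le t_2-t_1\le1$
\[
 S(t_2)-S(t_1)=\mu\{\nu_\lambda\in[-t_2,-t_1)+\Z\}-(t_2-t_1).
\]
Hence $\sup|S|\le D\le2\sup|S|$, and $S(t)+t$ is non-decreasing. The distribution of $\nu_\lambda$ modulo $1$ gives mass at most $\ep+D$ to each arc of length $\ep$. Thus $K\le C(\ep+D)$, and the upper bound in \eqref{eq:twosided} follows.

For the lower bound, choose $|t_0|\le1/2$ with $|S(t_0)|\ge D/3$, and let $L=6\pi C_1$. By monotonicity, $|S|\ge D/3-L\ep$ on an interval $\mathcal I$ of length $L\ep$ with endpoint $t_0$. By Fubini's theorem,
\[
 \int_{\mathcal I}K(t)\,dt=\int_0^1\varkappa(u)\,\mu\{\nu_\lambda\in u-\mathcal I+\Z\}\,du\le\pi\ep(L\ep+D).
\]
So $K(t)\le\pi(\ep+D/L)$ for some $t\in\mathcal I$. At this point \eqref{eq:RS} gives $(d-1)!\,|R(\lambda+t)|\ge D/6-C\ep$. \qed

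\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
Let $\gamma_k=\int e^{2\pi ik\nu_\lambda}d\mu$. The inequalities of Koksma and Erd\H os--Tur\'an \cite[Chapter 2]{KN} state that, for all $k,K\ge1$,
\[
 |\gamma_k|\le CkD,\qquad D\le C\Big(\frac1K+\sum_{l=1}^K\frac{|\gamma_l|}l\Big).
\]
Together with \eqref{eq:twosided} they give (i).

In (ii), $\beta_\lambda\to\X p_m$ in $C^\infty$. We cover $\CP^{d-1}$ by finitely many charts, in each of which either $d\beta_\lambda$ is bounded away from $0$, or the Hessian of $\beta_\lambda$ in the first $r$ coordinates is uniformly non-degenerate. Integration by parts, respectively stationary phase in these $r$ coordinates, gives $|\gamma_k|\le C(k\lambda^{m/2})^{-r/2}$. Letting $K\to\infty$, we obtain $D=O(\lambda^{-mr/4})$. This proves (ii), and (iii) is a special case.
\end{proof}

\section{Sharpness of the Estimates}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
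Let $\gamma=1-m/2$, so that $\ep=\lambda^{-\gamma}$, and let
\[
 A=\frac12\sum_{j=1}^dj\,(-\pa_{x_j}^2+x_j^2-1).
\]
On the Hermite function with multi-index $\alpha$, the operators $H_0$ and $A$ have eigenvalues $E_\alpha=|\alpha|+d/2$ and $A_\alpha=\sum_jj\alpha_j$. Let $v(u)=u+O(u^2)$ be the analytic solution of $v=u(1+v)^{-\gamma}$ near $0$. Let $v_L$ be its Taylor polynomial of degree $L$, where $(L-1)\gamma\ge1$, and put
\[
 P=H_0\,v_L(AH_0^{-1-\gamma}).
\]
The power $H_0^s$ is a classical isotropic operator with principal symbol $p_2^s$ \cite{Helffer}. So $P\in G^m$ has a real symbol, which is classical if $m=1$. Its leading part is $p_m=\frac12p_2^{-\gamma}\sum_jj|z_j|^2$. This function is invariant, and it is Morse on $\CP^{d-1}$ because the coefficients $j$ are distinct.

Since $A_\alpha E_\alpha^{-1-\gamma}=O(E_\alpha^{-\gamma})$, the eigenvalue of $H$ with large index $\alpha$ equals $\Lambda_\alpha+O(E_\alpha^{-2\gamma})$. Here $\Lambda_\alpha=E_\alpha(1+v(A_\alpha E_\alpha^{-1-\gamma}))$ solves
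\begin{equation}\label{eq:Lambda}
 \Lambda-A_\alpha\Lambda^{-\gamma}=E_\alpha .
\end{equation}

For a large integer $Q$, choose $\lambda\in d/2+Q^{-1}\Z$ with $|\lambda-Q^{1/\gamma}|\le1/Q$. Then $\ep=Q^{-1}+O(\ep^2/\lambda)$. Consider the multi-indices with
\begin{equation}\label{eq:dioph}
 \sum_{j=1}^d(Q+j)\alpha_j=Q(\lambda-d/2),
\end{equation}
that is, with $E_\alpha+A_\alpha/Q=\lambda$. They satisfy $\lambda-A_\alpha\lambda^{-\gamma}=E_\alpha+O(\ep^2)$. The left side of \eqref{eq:Lambda} has derivative at least $1$, so $\Lambda_\alpha=\lambda+O(\ep^2)$.

To count the solutions of \eqref{eq:dioph}, choose $\alpha_3,\dots,\alpha_d\le\lambda/(8d)$ freely. There remains an equation $(Q+1)\alpha_1+(Q+2)\alpha_2=Z$ with an integer $Z\ge Q\lambda/2$. Its coefficients are coprime, so it has at least $\lfloor Z/((Q+1)(Q+2))\rfloor$ non-negative solutions. As $\lambda/Q\to\infty$, we obtain
\begin{equation}\label{eq:mult}
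 \#\{j:|\lambda_j-\lambda|\le C\ep^2\}\ge c_1\lambda^{d-1}/Q
\end{equation}
with $c_1>0$. The volume term in the Weyl law varies only by $O(\lambda^{d-1}\ep^2)$ over an interval of length $O(\ep^2)$. This proves (i).

For (ii), take $\chi\ge0$ with $\check\chi\ge0$; then $\check\chi(0)>0$. Fix a positive integer $M$, let $K=MQ$, and let
\[
 F_K(u)=\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)e^{2\pi iku}\ge0
\]
be the Fej\'er kernel. For large $Q$ we have $F_K(u)\ge K/2$ when $|u|\le C\ep^2$. By \eqref{eq:I} and \eqref{eq:mult},
\[
 \sum_{|k|<K}\Big(1-\frac{|k|}K\Big)I_{2\pi k}(\lambda)=\sum_j(F_K\check\chi)(\lambda-\lambda_j)\ge c_2M\lambda^{d-1},
\]
where $c_2>0$ does not depend on $M$.

Suppose that \eqref{eq:long} held for $|k|<K$, with amplitudes bounded in $C^\infty$. Stationary phase would give $|I_{2\pi k}|\le C_M\lambda^{d-1}(|k|\lambda^{m/2})^{1-d}$ for $k\ne0$. These terms would sum to $o(\lambda^{d-1})$, whereas $I_0(\lambda)=(1+o(1))\lambda^{d-1}/(d-1)!$. This is a contradiction once $c_2M>1$.
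\end{proof}

\appendix
\section{A Tauberian Lemma}

The following variant of the Fourier Tauberian theorem does not require the comparison measure to have a bounded density. We write $\hat{\mathsf n}(s)=\int e^{-isx}\,d\mathsf n(x)$.

\begin{lemma}\label{lem:tauber}
Let $\Lambda\ge1$. Let $\mathsf n$ be a probability measure on $[-\Lambda,\Lambda]$, and let $Z$ be a measurable function on a probability space $(Y,\mu)$ with $|Z|\le\Lambda$. Suppose that
\[
 \hat{\mathsf n}(s)=\int e^{-isZ(y)}a(s,y)\,d\mu(y)+O(\Lambda^{-2}),\qquad |s|\le s_0,
\]
where every $s$-derivative of $a$ is bounded and $a(0,y)=1+O(\Lambda^{-1})$. Then for all $x\in\R$,
\[
 \big|\mathsf n((-\infty,x])-\mu\{Z\le x\}\big|\le CK(x),
\]
where $K(x)=\Lambda^{-1}+\int\ang{x-Z}^{-2}d\mu$. The constant $C$ depends only on $s_0$ and on the bounds in the hypotheses.
\end{lemma}

\begin{proof}
Let $F(x)=\mathsf n((-\infty,x])$ and $V(x)=\mu\{Z\le x\}$. They agree for $|x|>\Lambda$. Choose a Schwartz function $\rho\ge0$ which is positive on $[-1,1]$, with $\int\rho=1$ and $\supp\hat\rho\subset(-s_0,s_0)$.

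Write $a(s,y)=a(0,y)+is\,a'(s,y)$, and let $r(\cdot,y)$ be the inverse Fourier transform of $\hat\rho\,a'(\cdot,y)$. It is bounded in $\scal(\R)$, and
\begin{equation}\label{eq:conv}
 (\rho*\mathsf n)(u)=\int\big(a(0,y)\rho(u-Z)+\pa_ur(u-Z,y)\big)\,d\mu+O(\Lambda^{-2}).
\end{equation}
In particular $\mathsf n([u-1,u+1])\le CK(u)$ for all $u$. Since $K(x+u)\le C\ang u^2K(x)$, we get $|F(x-u)-F(x)|\le C\ang u^3K(x)$. Hence $|F-\rho*F|\le CK$. In the same way $|V-\rho*V|\le CK$, because $\mu\{|Z-u|\le1\}\le2K(u)$.

Finally, let $|x|\le\Lambda$ and integrate \eqref{eq:conv} from $-2\Lambda$ to $x$. All terms at the lower limit are $O(\Lambda^{-1})$, and we obtain
\[
 (\rho*F)(x)=(\rho*V)(x)+\int r(x-Z,y)\,d\mu+O(\Lambda^{-1}).
\]
The integral is $O(K(x))$, which completes the proof.
\end{proof}

\end{document}
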